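\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Id}{\mathrm{Id}}

\title{Compression and Diffusion: The Sharp Trade-off between
Redundancy and Diffusion Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The complexity of a time series can be assessed by compressing it, or by
summing it over a moving window of size $l$ and evaluating the entropy $S(l)$
of the sums, called Diffusion Entropy (DE). The connection between the two
procedures has so far rested on examples. Here we determine the smallest and
the largest DE compatible with a given compressibility, with no assumption of
mixing, renewal or scaling. For stationary binary sequences whose
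Kolmogorov-Sinai entropy is at least $\ln2-R$, these values are
$\frac12\ln[\pi e\,l\,\Psi_\pm(Rl)/2]$, with two explicit functions
$\Psi_\pm$. The error is bounded by an absolute constant and vanishes as
$R+1/l\to0$. For real-valued series we find the extremal processes exactly, at
every window size and every redundancy. In the binary case, for small $R$, the
DE can regress to $\frac12\ln(e/\pi R)$ at one large window, while the lowest
level that it can reach infinitely often is $\frac12\ln(\pi e/8R)$. Finally, we
show that an anomalous DE measured on a single long string certifies that the
string is compressible, whether or not its source is stationary.
\end{abstract}

\section{Introduction}

Let $\{\xi_i\}$ be a stationary sequence of symbols $\pm1$, and let $H_l$ be
the Shannon entropy of $l$ consecutive symbols. The Kolmogorov-Sinai (KS)
entropy and the \emph{redundancy} of the sequence are
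\begin{equation}
h_{KS}=\lim_{l\to\infty}\frac{H_l}{l},\qquad R=\ln2-h_{KS}.
\end{equation}
Thus $R$ is the amount saved per symbol by an optimal lossless code. The
Diffusion Entropy (DE) method \cite{scafetta} regards the same symbols as the
steps of a walker, and evaluates
\begin{equation}
S(l)=H(x(l)),\qquad x(l)=\xi_1+\dots+\xi_l .
\end{equation}
A fair coin gives $S(l)=\frac12\ln(\pi e\,l/2)+o(1)$. A growth $\delta\ln l$
with $\delta\ne1/2$ is called anomalous scaling. Nothing changes if the symbols
are named $0$ and $1$.

Allegrini et al.\ \cite{allegrini} proposed to use compression and diffusion
together, and singled out the connection between scaling and information
content as their main finding. By heuristic arguments and numerical examples
they showed that anomalous scaling can coexist with positive KS entropy. They
also showed that some highly compressible signals have a bounded DE, with
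regressions to zero that are lifted by noise. The authors of
Ref.~\cite{stromatolites} went on to suggest that the deviation from ordinary
scaling grows with compressibility. Neither paper gives a general inequality,
and recent applications still present the two methods as alternative routes to
Kolmogorov complexity \cite{biophoton}.

The closest general results that we know concern \emph{second moments}. Burg's
theorem \cite{cover} bounds the entropy rate in terms of covariances. Justesen
\cite{justesen}, and Justesen and H{\o}holdt \cite{hoholdt}, bound the rate of
a digital code in terms of its spectrum or of the variance of its running sum.
Ariel and Diamant \cite{ariel,diamant} bound the entropy of a material in terms
of its structure factor. Bounds of this kind show that a nearly incompressible
sequence must have window sums of large variance. They give no lower bound on
the DE, since a variable of large variance can have a small entropy. The
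difference between entropy and variance is, in fact, the reason why the DE
method is used. Which values, then, can $S(l)$ take when only the redundancy is
known?

The purpose of this paper is to find the extreme values. Let $S_-(R,l)$ and
$S_+(R,l)$ be the infimum and the supremum of $S(l)$ over all stationary binary
sequences of redundancy at most $R$. Our main result,
Theorem~\ref{th:main}, is
\begin{equation}\label{main}
S_\pm(R,l)=\frac12\ln\Big[\frac{\pi e}{2}\,l\,\Psi_\pm(Rl)\Big]+o(1)
\qquad\mbox{as } R+1/l\to0,
\end{equation}
with no restriction on the product $Rl$. The functions $\Psi_\pm$ are defined
in Section 4, and $\Psi_\pm(0)=1$. When $Rl\to\infty$, Eq.~(\ref{main}) becomes
\begin{equation}\label{large}
S_-(R,l)=\tfrac12\ln\frac{e}{\pi R}+o(1),\qquad
S_+(R,l)=\tfrac12\ln(\pi eRl^2)+o(1).
\end{equation}
The tool that takes us from variance to entropy is the Brascamp-Lieb
inequality.

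We proceed as follows. Section 2 collects elementary estimates on symbolic
sequences. Section 3 solves the problem for real-valued series, and Section 4
studies the solution for large windows. In Section 5 we pass from symbols to
real numbers and back, thereby constructing the extremal binary sequences.
Section 6, the core of the paper, proves Eq.~(\ref{main}). Section 7 is devoted
to localization and regressions, and Section 8 to single strings. Section 9
draws the conclusions.

\section{The Redundancy of a Symbolic Sequence}

We write $h$ for differential entropy, $D$ for relative entropy, $\gamma_n$ for
the standard Gaussian law on $\mathbb R^n$, and $C$ for absolute constants. The
entropy power of a real variable is $\cN(Y)=e^{2h(Y)}/2\pi e$, and
$\cN(Y)\le\E Y^2$. Standard facts on entropy can be found in
Ref.~\cite{cover}. The variables $U,U',U_j$ are uniform on $[-1,1]$,
independent of one another and of everything else. Since $x(l)$ lies on a
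lattice of spacing $2$, we have $h(x(l)+U)=S(l)+\ln2$. We set
\begin{equation}\label{N}
N(l)=\cN(x(l)+U)=\frac{2}{\pi e}\,e^{2S(l)}\le\E x(l)^2+\frac13 .
\end{equation}

\begin{lemma}\label{le:smooth}
For a stationary binary sequence of redundancy at most $R$:

(a) $S(l)+Rl$ is nondecreasing in $l$;

(b) $N(l)\le\cN(x(l)+U-U')\le N(l)\exp[C(R+1/l)^{1/4}]$.
\end{lemma}

\begin{proof}
Split a window into its first $l-k$ symbols $P$ and its last $k$ symbols $F$.
Since $H(F|P)=H_l-H_{l-k}\ge kh_{KS}$,
\begin{equation}\label{fresh}
k\ln2-H(F|P)\le kR .
\end{equation}
The mutual information of $P$ and $F$ is therefore at most $kR$, and
\[
S(l)\ge H(x(l)|F)=H(x(l-k)|F)\ge S(l-k)-kR .
\]
This proves (a). The first inequality in (b) holds because independent noise
cannot lower the entropy.

The left side of Eq.~(\ref{fresh}) is the relative entropy of $(P,F)$ with
respect to the law in which $F$ is replaced by independent fair signs. The law
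of a sum of $k$ fair signs is within $C/\sqrt k$, in $\ell^1$, of its translate
by $2$. With $k=\lceil(R+1/l)^{-1/2}\rceil\le l$, Pinsker's inequality gives
\[
\tau:=\sum_z|\Pr(x(l)=z+2)-\Pr(x(l)=z)|
\le2\sqrt{2kR}+\frac{C}{\sqrt k}\le C(R+1/l)^{1/4}.
\]
Let $p$ be the density of $x(l)+U$. On $[u-1,u+1]$ it takes the values
$p_1=p(u-1)$ and $p_2=p(u+1)$, on fractions $\alpha$ and $1-\alpha$ of the
interval. The density of $x(l)+U-U'$ at $u$ is
$\bar p=\alpha p_1+(1-\alpha)p_2$. The entropy increase due to $U'$ is the
integral over $u$ of
\[
\alpha p_1\ln\frac{p_1}{\bar p}+(1-\alpha)p_2\ln\frac{p_2}{\bar p}
\le\frac{\alpha(1-\alpha)(p_1-p_2)^2}{\bar p}\le|p_1-p_2| ,
\]
where we used $\ln z\le z-1$. The integral of the right side is $\tau$.
\end{proof}

We also need a form of the local limit theorem whose upper bound covers the
tails. A coin of mean $s$ has redundancy
\[
J(s)=\sum_{j\ge1}\frac{s^{2j}}{2j(2j-1)},\qquad
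\frac{s^2}{2}+\frac{s^4}{12}\le J(s)\le\frac{s^2}{2}+s^4 .
\]

\begin{lemma}\label{le:binomial}
Let $m$ and $z$ be even, with $|z|\le m$. Let $B(z)$ be the probability that
$m$ fair signs sum to $z$, and put
$g(z)=\ln B(z)+\frac12\ln(\pi m/2)+z^2/2m$. Then $g(z)\le C/m$. If
$|z|\le m/2$, then also $g(z)\ge-C(1/m+z^4/m^3)$.
\end{lemma}

\begin{proof}
For $s=z/m\in(-1,1)$, Stirling's formula gives
\[
g(z)=-\tfrac12\ln(1-s^2)-m\big[J(s)-s^2/2\big]-\vartheta,\qquad
0\le\vartheta\le\frac{1}{3m(1-s^2)} .
\]
The lower bound follows. For $s^2\le1/2$ we get $g\le s^2-ms^4/12\le3/m$. For
$1/2<s^2<1$ we get $g\le\frac12\ln m-m/48$. For $|s|=1$ we have
$g=\frac12\ln(\pi m/2)-m(\ln2-\frac12)$. The last two expressions are negative
for large $m$.
\end{proof}

\section{The DE of a Real-Valued Series}

We use the Brascamp-Lieb inequality \cite{bl} in the geometric form due to Ball
\cite{ball}. Its entropic version, proved in Section 3 of Ref.~\cite{carlen},
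reads as follows. \emph{If $u_j$ are unit vectors in $\mathbb R^n$, $c_j\ge0$
and $\sum c_ju_ju_j^T=\Id$, then $h(X)\le\sum c_jh(u_j\cdot X)$ for every
random vector $X$ with finite entropy and finite second moment.} Since
$\sum c_j=n$ and $\sum c_j(u_j\cdot X)^2=|X|^2$, this is the same as
\begin{equation}\label{BL}
D(X\|\gamma_n)\ge\sum_jc_jD(u_j\cdot X\|\gamma_1).
\end{equation}
Eq.~(\ref{BL}) remains true if $\sum c_ju_ju_j^T\le\Id$: we complete the sum
with eigenvectors of the difference, and discard the added nonnegative terms.

The next lemma is Eq.~(\ref{BL}) after a linear change of variables. The
extremality of Gaussians in finite-dimensional inequalities of this type is well
known; see Refs.~\cite{aras,ammari} for recent general forms.

\begin{lemma}\label{le:BL}
Let $A$ be positive definite, $a_j\neq0$, $\beta_j\ge0$ and
$\sum\beta_ja_ja_j^T\le A$. For $X$ as above,
\[
D(X\|\gamma_n)+\tfrac12\E X^T(A-\Id)X-\tfrac12\ln\det A
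\ge\tfrac12\sum_j\beta_j\big[\E(a_j\cdot X)^2-\cN(a_j\cdot X)\big].
\]
\end{lemma}

\begin{proof}
The left side is $D(A^{1/2}X\|\gamma_n)$. Put $V_j=a_j^TA^{-1}a_j$,
$u_j=A^{-1/2}a_j/\sqrt{V_j}$ and $c_j=\beta_jV_j$, so that
$\sum c_ju_ju_j^T\le\Id$. Apply Eq.~(\ref{BL}) to $A^{1/2}X$. Its projection on
$u_j$ is $W=a_j\cdot X/\sqrt{V_j}$, and
$2D(W\|\gamma_1)=\E W^2-1-\ln\cN(W)\ge\E W^2-\cN(W)$.
\end{proof}

Now let $G=\{G_j\}$ be a stationary real series with finite second moment and
finite entropy rate $\bar h(G)=\lim h(G_1,\dots,G_n)/n$. Its DE at window size
$q$ is $h(Y_q)$, where $Y_q=G_1+\dots+G_q$. Its relative entropy rate with
respect to white noise is
\[
d(G)=\lim_{n\to\infty}\tfrac1nD(G_1,\dots,G_n\|\gamma_n)
=\tfrac12\E G_1^2+\tfrac12\ln2\pi-\bar h(G).
\]
For $b>-q^{-2}$ we define
\begin{equation}
K_q(\theta)=\frac{\sin^2(q\theta/2)}{\sin^2(\theta/2)},\qquad
\Phi_q(b)=\frac1{4\pi}\int_{-\pi}^{\pi}\ln[1+bK_q(\theta)]\,d\theta .
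\end{equation}

\begin{proposition}\label{pr:real}
If $b>-q^{-2}$ and $0\le\beta\le b+q^{-2}$, then
\begin{equation}\label{one}
d(G)+\frac b2\,\E Y_q^2-\Phi_q(b)\ge\frac\beta2\big[\E Y_q^2-\cN(Y_q)\big].
\end{equation}
For any window sizes $q_1,\dots,q_k$ and weights $b_i\ge0$,
\begin{equation}\label{many}
d(G)+\frac12\sum_ib_i\,\cN(Y_{q_i})
\ge\frac1{4\pi}\int_{-\pi}^{\pi}\ln\Big[1+\sum_ib_iK_{q_i}(\theta)\Big]d\theta .
\end{equation}
\end{proposition}

\begin{proof}
For $1\le j\le n-q+1$ let $a_j\in\mathbb R^n$ be the indicator of
$\{j,\dots,j+q-1\}$, and let $Q_q=\sum a_ja_j^T$. By the Cauchy-Schwarz
inequality, $0\le Q_q\le q^2\Id$. Hence $A=\Id+bQ_q$ is positive definite, and
$A\ge\beta Q_q$.

Adding the $q-1$ windows that wrap around turns $A$ into a circulant matrix with
eigenvalues $1+bK_q(2\pi j/n)$. The two matrices differ by bounded rank, and
their spectra lie in a compact subset of $(0,\infty)$ independent of $n$. Their
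log-determinants thus differ by $O(1)$, and
\begin{equation}\label{szego}
\lim_{n\to\infty}\frac1{2n}\ln\det(\Id+bQ_q)=\Phi_q(b).
\end{equation}
Apply Lemma~\ref{le:BL} to $X=(G_1,\dots,G_n)$ with $\beta_j=\beta$, divide by
$n$ and let $n\to\infty$. This gives Eq.~(\ref{one}). For Eq.~(\ref{many}),
repeat the argument with $A=\Id+\sum b_iQ_{q_i}$, giving weight $b_i$ to the
windows of size $q_i$. The second moments of the window sums then cancel.
\end{proof}

For a real series the natural redundancy is
$\frac12\ln(2\pi e\,\mathrm{Var}\,G_1)-\bar h(G)$, which does not depend on
the unit of measure. Let $G^b$ be the centered Gaussian autoregressive series
with spectral density $f_b=1/(1+bK_q)$, normalized so that white noise has
density $1$. Let $Y_q^b$ be its window sum.

\begin{theorem}\label{th:real}
Let $q\ge2$. Every redundancy in $(0,\infty)$ is that of some $G^b$ with $b>0$,
and of some $G^b$ with $b<0$. If a stationary series $G$ has the same variance
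as $G^b$ and no larger redundancy, then
\[
h(Y_q)\ge h(Y_q^b)\ \mbox{ if } b>0,\qquad
h(Y_q)\le h(Y_q^b)\ \mbox{ if } b<0 .
\]
\end{theorem}

\begin{proof}
Let $\langle\cdot\rangle$ denote the average over $\theta$. By Kolmogorov's
formula, $\bar h(G^b)=\frac12\ln2\pi e+\frac12\langle\ln f_b\rangle$. The
redundancy of $G^b$ is therefore
$\frac12[\ln\langle f_b\rangle-\langle\ln f_b\rangle]$, which is continuous in
$b$ and vanishes at $b=0$. As $b\to\infty$ we have $bf_b\uparrow1/K_q$, and as
$b\downarrow-q^{-2}$ we have $f_b\uparrow1/(1-K_q/q^2)$. Both limits are
non-integrable and have an integrable logarithm. So the redundancy diverges at
both ends, which proves the first claim.

We may assume that $G$ is centered, and then $d(G)\le d(G^b)$. Eq.~(\ref{one})
with $\beta=\max(b,0)$, together with $\cN(Y_q)\le\E Y_q^2$, gives
\[
d(G)+\tfrac b2\,\cN(Y_q)\ge\Phi_q(b).
\]
For $G^b$ this is an equality, since
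$d(G^b)=\frac12\langle f_b-1-\ln f_b\rangle$,
$\cN(Y^b_q)=\langle K_qf_b\rangle$ and $f_b+bK_qf_b=1$. Subtracting, we get
$b\,\cN(Y_q)\ge b\,\cN(Y_q^b)$.
\end{proof}

The case $b<0$ is a classical maximum entropy argument. The case $b>0$, in
which a Gaussian series \emph{minimizes} the DE, is the one that needs
Eq.~(\ref{BL}).

\section{The Limit of Large Windows}

For $c>-1$ we put $K(\lambda)=4\sin^2(\lambda/2)/\lambda^2$ and
\begin{equation}\label{phi}
\varphi(c)=\frac1{4\pi}\int_{-\infty}^{\infty}\ln[1+cK(\lambda)]\,d\lambda,
\quad v(c)=2\varphi'(c),\quad r(c)=\varphi(c)-\frac c2\,v(c).
\end{equation}
The function $\varphi$ is smooth and strictly concave. Since $\int K=2\pi$, we
have $v(0)=1$. Moreover $r(0)=0$, and $r'(c)=-c\varphi''(c)$ has the sign of
$c$. The functions in Eq.~(\ref{main}) are the two branches of the curve
$(r,v)$:
\begin{equation}\label{Psi}
\Psi_-(r(c))=v(c)\quad(c\ge0),\qquad\Psi_+(r(c))=v(c)\quad(-1<c\le0).
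\end{equation}

\begin{lemma}\label{le:phi}
(a) $\varphi(c)\sim2\sqrt c/\pi$ as $c\to\infty$.

(b) $\Psi_\pm$ are positive and continuous on $[0,\infty)$. As $t\to\infty$,
$\Psi_-(t)\sim2/(\pi^2t)$ and $\Psi_+(t)\sim2t$.

(c) The function $\varphi_q(c)=q\,\Phi_q(c/q^2)$ satisfies
\[
|\varphi_q(c)-\varphi(c)|\le\frac{|c|}{q\min(1,1+c)} .
\]
\end{lemma}

\begin{proof}
(a) The substitution $\lambda=\sqrt c\,u$ gives
\[
\frac{\varphi(c)}{\sqrt c}=\frac1{4\pi}\int_{-\infty}^\infty
\ln\Big[1+\frac{4\sin^2(\sqrt c\,u/2)}{u^2}\Big]du .
\]
The integrand is dominated by the integrable function $\ln(1+4/u^2)$. Away from
$u=0$ it is a continuous function of $u$ and of the fast phase
$\alpha=\sqrt c\,u/2$, periodic in $\alpha$. In the limit the phase can
therefore be averaged. Since $\int\ln(1+a^2/u^2)du=2\pi|a|$, the limit is the
mean of $|\sin\alpha|$, namely $2/\pi$.

(b) By concavity, (a) implies $v(c)\sim2/(\pi\sqrt c)$, and so
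$r(c)\sim\sqrt c/\pi$. As $c\downarrow-1$, the relation
$1-K(\lambda)\sim\lambda^2/12$ shows that $\varphi$ stays bounded while
$v\to\infty$. Hence $r\sim v/2\to\infty$.

(c) The function $\varphi_q$ is given by Eq.~(\ref{phi}) with $K$ replaced by
$\tilde K(\lambda)=q^{-2}K_q(\lambda/q)$ on $|\lambda|\le\pi q$, and by
$\tilde K=0$ elsewhere. On that interval $K\le\tilde K\le1$, and
$\int\tilde K=\int K=2\pi$. Thus
$\int|\tilde K-K|=2\int_{|\lambda|>\pi q}K\le16/(\pi q)$. Finally,
$z\mapsto\ln(1+cz)$ has Lipschitz constant $|c|/\min(1,1+c)$ on $[0,1]$.
\end{proof}

Integrals such as $\varphi$ are familiar from the large deviations of Gaussian
quadratic forms \cite{bryc}, where they determine the cost of a prescribed
\emph{variance}. We shall see that a prescribed \emph{entropy power} has the
same cost.

\section{From Symbols to Real Numbers and Back}

We cut the sequence into blocks of even length $m$, and consider windows of size
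$l=qm$. To a stationary binary sequence of redundancy $R$ we attach the three
numbers
\begin{equation}\label{three}
y=Rl,\qquad w=\E x(l)^2/l,\qquad\nu=N(l)/l .
\end{equation}
To apply Section 3 we must give the block sums a density. Independent noise
would accumulate along the window, so we use a noise that telescopes.

\begin{proposition}\label{pr:up}
Let $Z_j$ be the sum over the $j$-th block, and let
$G_j=(Z_j+U_j-U_{j-1})/\sqrt m$. Then $G$ is stationary, $\sqrt m\,Y_q$ has the
law of $x(qm)+U-U'$ for every $q$, and $d(G)\le mR+C/m$.
\end{proposition}

\begin{proof}
Only the last claim needs a proof. Let $Z=(Z_1,\dots,Z_n)$. There are $2^mB(z)$
blocks with sum $z$, so
\[
nm(\ln2-R)\le H_{nm}\le H(Z)+\sum_j\E\ln[2^mB(Z_j)].
\]
Passing to partial sums preserves volume. Given $U_0$, the partial sums of
$\sqrt m\,G$ are a translate of a point of $(2\mathbb Z)^n$, which encodes $Z$,
plus an independent uniform point of $[-1,1]^n$. Hence
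\[
h(G_1,\dots,G_n)\ge h(G_1,\dots,G_n|U_0)=H(Z)+n\ln2-\tfrac n2\ln m .
\]
Since $\E G_j^2=(\E Z_j^2+2/3)/m$, these two inequalities give
\[
D(G_1,\dots,G_n\|\gamma_n)\le nmR+\frac n{3m}+\sum_j\E g(Z_j).
\]
Lemma~\ref{le:binomial} completes the proof.
\end{proof}

Put $\tilde w=w+2/(3l)$ and $\tilde\nu=\cN(x(l)+U-U')/l\le\tilde w$. We apply
Eq.~(\ref{one}) to this series with parameters $c/q^2$ and $\beta/q^2$, and
multiply by $q$. For $c>-1$ and $0\le\beta\le1+c$ we obtain
\begin{equation}\label{key}
y+\frac c2\,\tilde w-\varphi_q(c)+\frac{Cq}m
\ge\frac\beta2\,(\tilde w-\tilde\nu).
\end{equation}

We now go in the opposite direction, and build a binary sequence that follows a
Gaussian trajectory.

\begin{proposition}\label{pr:down}
Let $0<\eta<1$, and let $m$ be even and larger than a number depending only on
$\eta$. For all $q\ge1$, $c\ge-1+\eta$ and $0<\epsilon<1$, there is a
stationary binary sequence with
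\[
y+\frac c2\,w\le\varphi_q(c+\epsilon|c|)
+C\Big(\frac{q\ln m}{\sqrt m}+\frac{|c|\ln^2m}{\epsilon q}\Big).
\]
\end{proposition}

\begin{proof}
\emph{The trajectory.} Let $c'=c+\epsilon|c|$, $b=c'/q^2$ and $A=\Id+bQ_q$, in a
large dimension $n$. Since $A\ge\eta\,\Id$, each coordinate of the centered
Gaussian vector of covariance $A^{-1}$ has variance at most $1/\eta$. Let $X$
be this vector conditioned on $\max_j|X_j|\le\ln m$.

\v{S}id\'ak's inequality \cite{sidak} states that a centered Gaussian vector
lies in a product of symmetric intervals with probability at least the product
of the marginal probabilities. Our condition thus has probability at least
$(1-2e^{-\eta\ln^2m/2})^n\ge e^{-n/m}$. The relative entropy of $X$ with
respect to the unconditioned law is then at most $n/m$, that is,
\begin{equation}\label{box}
D(X\|\gamma_n)+\frac b2\sum_j\E(a_j\cdot X)^2\le\frac12\ln\det A+\frac nm .
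\end{equation}

\emph{The word.} Let $L_j$ be the even integer nearest to
$\sqrt m(X_1+\dots+X_j)$, with $L_0=0$, and let $Z_j=L_j-L_{j-1}$. Then
$|Z_j-\sqrt mX_j|\le2$ and $|Z_j|\le2\sqrt m\ln m\le m/2$. Given $X$, choose
$n$ blocks independently, the $j$-th uniformly among those with sum $Z_j$. They
form a word $W$ of length $nm$, with
\[
H(W)=H(Z)+\sum_j\E\ln[2^mB(Z_j)].
\]
Given $Z$, the partial sums of $\sqrt mX$ lie in a cube of side $2$. So
$H(Z)\ge h(X)+\frac n2\ln m-n\ln2$. We use the lower bound of
Lemma~\ref{le:binomial}, and $|Z_j^2/m-X_j^2|\le C\ln m/\sqrt m$, to get
\begin{equation}\label{word}
nm\ln2-H(W)\le D(X\|\gamma_n)+Cn\ln m/\sqrt m .
\end{equation}

\emph{The windows.} A window of size $l$ starting in block $j\le n-q$ has sum
$\sqrt m\,a_j\cdot X+\zeta$. The error $\zeta$ consists of a rounding error, at
most $2$, and of two sums over parts of blocks. Given $Z_j$, the sum over a part
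of block $j$ is a sample sum without replacement, with second moment at most
$Z_j^2+m$. Hence $\E\zeta^2\le Cm\ln^2m$. We also have
\begin{equation}\label{square}
c\,(\sqrt m\,a_j\cdot X+\zeta)^2\le c'm\,(a_j\cdot X)^2+2|c|\zeta^2/\epsilon .
\end{equation}

\emph{The sequence.} Concatenate independent copies of $W$, and place the origin
uniformly at random within one of them. The result is stationary, with
$y=(q/n)[nm\ln2-H(W)]$. The windows starting in the last $q$ blocks of a copy
have bounded sums and a frequency that vanishes as $n\to\infty$. The variables
$a_j\cdot X$ are bounded too. Thus Eq.~(\ref{square}) gives
\[
\frac c2\,w\le\frac qn\cdot\frac b2\sum_j\E(a_j\cdot X)^2
+\frac{C|c|\ln^2m}{\epsilon q}+o(1)\qquad(n\to\infty).
\]
Add $y$, use Eqs.~(\ref{word}), (\ref{box}) and (\ref{szego}), and take $n$
large.
\end{proof}

\section{The Joint Use of Compression and Diffusion}

We can now prove the main result.

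\begin{theorem}\label{th:main}
The two differences
\[
S_\pm(R,l)-\frac12\ln\Big[\frac{\pi e}2\,l\,\Psi_\pm(Rl)\Big]
\]
are bounded by an absolute constant for $0\le R\le\ln2$ and $l\ge1$. They tend
to zero as $R+1/l\to0$.
\end{theorem}

\begin{proof}
Take pairs $(R,l)$ along which $\rho=R+1/l\to0$. By passing to subsequences, we
may assume that $t=Rl$ tends to some $t_0\in[0,\infty]$. The numbers $y,w,\nu$
always refer to a particular binary sequence, with its own redundancy. The
sequences that enter $S_\pm(R,l)$ are those with $y\le t$. We must show that the
infimum and the supremum of $\nu$ over them are asymptotic to $\Psi_-(t)$ and
$\Psi_+(t)$.

\emph{Step 1: choice of the blocks.} Let $m=2\lceil\rho^{-3/4}\rceil$, so that
$mR\to0$ and $m/l\to0$. By Lemma~\ref{le:smooth}(a), $S_\pm(R,l)$ is bounded
below and above, up to $mR$, by its values at the two multiples of $m$ adjacent
to $l$. By Lemma~\ref{le:phi}(b), replacing $l$ with either multiple changes
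$l\Psi_\pm(Rl)$ by a factor $1+o(1)$. We may therefore assume $l=qm$, with $m$
of order $\rho^{-3/4}$. Since $l\rho=1+t$, the number $q$ is of order
$(1+t)\rho^{-1/4}$. With $\epsilon=\rho^{1/8}$ we get
\begin{equation}\label{errors}
\frac{q\ln m}{\sqrt m}+\frac{(1+t)^2\ln^2m}{\epsilon q}
=O\big((1+t)\rho^{1/8}\ln^2m\big)=o(1+t).
\end{equation}

Let $c$ be a fixed number greater than $-1$. When $t_0=\infty$ we also allow
$c=(\pi\kappa t)^2$ with fixed $\kappa>0$, for which
$\varphi(c)\sim2\kappa t$. In both cases $|c|=O((1+t)^2)$. By
Lemma~\ref{le:phi} and Eq.~(\ref{errors}), both $\varphi_q(c)$ and
$\varphi_q(c+\epsilon|c|)$ equal $\varphi(c)+o(1+t)$, and $|c|/l=o(1+t)$. We
obtain three statements, with errors uniform over the sequences concerned:
\begin{align}
y+cw/2&\ge\varphi(c)-o(1+t)&&\mbox{for all sequences,}\label{A}\\
t+(1+o(1))\,c\nu/2&\ge\varphi(c)-o(1+t)&&\mbox{for all with }y\le t,\label{B}\\
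y+cw/2&\le\varphi(c)+o(1+t)&&\mbox{for some sequence.}\label{C}
\end{align}
The first is Eq.~(\ref{key}) with $\beta=0$. The second follows from
Eq.~(\ref{key}) with $\beta=\max(c,0)$, since $\tilde\nu\le\tilde w$ and, by
Lemma~\ref{le:smooth}(b), $\tilde\nu=(1+o(1))\nu$. The third is
Proposition~\ref{pr:down}.

\emph{Step 2: the bounds.} Let $t_0<\infty$, and let $\nu_0$ be a limit point
of $\nu$ along sequences with $y\le t$. It is finite, by Eq.~(\ref{B}) with
$c<0$. For every $c>-1$, Eq.~(\ref{B}) gives
\[
\tfrac c2\,[\nu_0-v(c)]\ge r(c)-t_0 .
\]
Letting $r(c)\downarrow t_0$ on each side of $c=0$, we find
$\Psi_-(t_0)\le\nu_0\le\Psi_+(t_0)$. For $t_0=0$ the two bounds coincide, and
nothing more is needed.

Let $t_0=\infty$. Eq.~(\ref{B}) with $c=(\pi t)^2$ gives
$\nu\ge(2-o(1))/(\pi^2t)$. With a fixed $c<0$ it gives $\nu\le(2+o(1))t/|c|$,
and $c$ can be taken arbitrarily close to $-1$. By Lemma~\ref{le:phi}(b) these
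are the required bounds.

\emph{Step 3: attainment for $0<t_0<\infty$.} Fix $c$, of either sign, with
$r(c)<t_0$, and take the sequence of Eq.~(\ref{C}). Comparison with
Eq.~(\ref{A}) at any other fixed value $c_1$ gives
\[
(c_1-c)\,w/2\ge\varphi(c_1)-\varphi(c)-o(1).
\]
Letting $c_1$ approach $c$ from both sides, we see that $w\to v(c)$.
Eqs.~(\ref{A}) and (\ref{C}) then give $y\to r(c)$, so that eventually
$y\le t$. Now use Eq.~(\ref{key}) with $\beta=1+c>0$. Its left side tends to
zero, hence $\tilde w-\tilde\nu\to0$. By Lemma~\ref{le:smooth}(b),
$\nu\to v(c)$. Letting $r(c)\uparrow t_0$, we reach both $\Psi_-(t_0)$ and
$\Psi_+(t_0)$.

\emph{Step 4: attainment of the lower bound for $t_0=\infty$.} Fix $\kappa<1$,
take the sequence of Eq.~(\ref{C}) with $c=(\pi\kappa t)^2$, and put $u=cw/2$.
For every fixed $s>0$, Eq.~(\ref{C}), and Eq.~(\ref{A}) at $s^2c$, read
\[
y+u\le(2+o(1))\kappa t,\qquad y+s^2u\ge(2s-o(1))\kappa t .
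\]
Subtracting, and letting $s$ approach $1$ from both sides, we get
$u\sim\kappa t$. Hence eventually $y\le t$, and $w\sim2/(\pi^2\kappa t)$. By
Eq.~(\ref{N}), $\nu\le w+1/(3l)$, where $1/l=R/t=o(1/t)$. Now let
$\kappa\uparrow1$.

\emph{Step 5: attainment of the upper bound for $t_0=\infty$.} Fix $\kappa<1$.
Let $\Gamma$ be a standard Gaussian variable conditioned on
$|\Gamma|\le R^{-1/4}$, and let $\mu=\sqrt{2\kappa R}\,\Gamma$. Given $\mu$,
toss independent coins of mean $\mu$. The redundancy is at most
$\E J(\mu)=(\kappa+o(1))R\le R$. For $T=x(l)+U$ we have
\[
h(T)=h(l\mu)-h(l\mu|T)+h(T|\mu).
\]
Since $\E(T-l\mu)^2\le l+1/3$, we have
$h(l\mu|T)\le\frac12\ln(2\pi el)+o(1)$. The entropy of a binomial law with
parameters $l,p$ is $\frac12\ln[2\pi e\,lp(1-p)]+o(1)$, uniformly for
$p\in[\frac14,\frac34]$. Thus $h(T|\mu)=\frac12\ln(2\pi el)+o(1)$. It follows
that $N(l)\ge(1-o(1))\cN(l\mu)$, that is, $\nu\ge(2\kappa-o(1))t$. Letting
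$\kappa\uparrow1$ completes the proof of the limit.

\emph{Step 6: the uniform bound.} Choose $\rho_0>0$ so that both differences
are at most $1$ in modulus for $\rho\le\rho_0$. For $\rho>\rho_0$,
Lemma~\ref{le:phi}(b) shows that $l\Psi_-(Rl)$ is of order $1$ and
$l\Psi_+(Rl)$ is of order $l^2$. So we need $S_-=O(1)$ and $S_+=\ln l+O(1)$. We
always have $0\le S(l)\le\ln(l+1)$, which settles the case $l\le2/\rho_0$.
Otherwise $R>\rho_0/2$, and then $S_-(R,l)\le S_-(\rho_0/2,l)=O(1)$ and
$S_+(R,l)\ge S_+(\rho_0/2,l)=\ln l+O(1)$.
\end{proof}

The values $S_\pm$ do not change if only ergodic sequences are admitted. Indeed,
concatenating independent copies of $(\xi_1,\dots,\xi_n)$, with a random origin,
gives an ergodic sequence of entropy $H_n/n\ge h_{KS}$. Its DE tends to $S(l)$
as $n\to\infty$.

The theorem converts a scaling exponent into an amount of information.

\begin{corollary}\label{co:scaling}
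Fix $\delta\in(0,1)$, and let $l\to\infty$. If $\delta<1/2$, the least
redundancy compatible with $S(l)\le\frac12\ln(\pi e/2)+\delta\ln l$ is
asymptotic to $(2/\pi^2)\,l^{-2\delta}$. If $\delta>1/2$, the least redundancy
compatible with the opposite inequality is asymptotic to
$\frac12\,l^{2\delta-2}$.
\end{corollary}

\begin{proof}
The two conditions mean $N(l)\le l^{2\delta}$ and $N(l)\ge l^{2\delta}$. Take
$R=al^{-2\delta}$ in the first case and $R=al^{2\delta-2}$ in the second, with
$a>0$ fixed. Then $R\to0$ and $Rl\to\infty$. The relevant extreme values of
$N(l)$ are asymptotic to $2l^{2\delta}/(\pi^2a)$ and $2al^{2\delta}$,
respectively.
\end{proof}

As an application, consider the Copying Mistake Map used in
Ref.~\cite{allegrini}, with constant $\epsilon$. Each symbol is copied from a
hidden sequence with probability $\epsilon$, and is otherwise decided by a fair
coin. Conditioning on the hidden sequence shows that
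$R\le J(\epsilon)\sim\epsilon^2/2$. Whatever the stationary hidden sequence is,
the DE therefore stays within $o(1)$ of its Brownian value for
$1\ll l\ll\epsilon^{-2}$.

\section{Localization and Regressions}

The periodic and quasiperiodic signals of Ref.~\cite{allegrini} show a bounded
DE with repeated regressions. Eq.~(\ref{large}) tells how deep a regression can
be at one prescribed window. A fixed sequence cannot go that deep infinitely
often.

\begin{theorem}\label{th:plateau}
Over the stationary binary sequences of redundancy at most $R$, the infimum of
$\liminf_{l\to\infty}S(l)$ and the infimum of $\sup_lS(l)$ are both equal to
\[
\frac12\ln\frac{\pi e}{8R}+o(1)\qquad\mbox{as }R\to0 .
\]
\end{theorem}

\begin{proof}
The stated level corresponds to $N(l)\sim1/(4R)$. Suppose that
$\liminf N(l)<\Lambda$. Let $m=2\lceil R^{-3/4}\rceil$, and let $G$ be as in
Proposition~\ref{pr:up}. By Lemma~\ref{le:smooth}(a), infinitely many $q$
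satisfy $N(qm)\le\Lambda e^{2mR}$ and $qm\ge1/R$. For these $q$,
Lemma~\ref{le:smooth}(b) gives $\cN(Y_q)\le(1+o(1))\Lambda/m$, with an error
that depends only on $R$.

Apply Eq.~(\ref{many}) to $k$ distinct such sizes, with $b_i=b/k$. We have
\[
\frac1k\sum_iK_{q_i}(\theta)
=\frac{1-k^{-1}\sum_i\cos q_i\theta}{2\sin^2(\theta/2)} .
\]
The cosines are orthogonal, so their average tends to zero in $L^2$ as
$k\to\infty$, and almost everywhere along a subsequence. By Fatou's lemma,
\[
mR+\frac Cm+(1+o(1))\frac{b\Lambda}{2m}
\ge\frac1{4\pi}\int_{-\pi}^{\pi}\ln\Big(1+\frac{2b}{\theta^2}\Big)d\theta
\ge\sqrt{\frac b2}-\frac b{\pi^2}.
\]
Take $b=8m^2R^2$ and divide by $mR$. Since $mR\to0$ and $m^2R\to\infty$, we get
$4R\Lambda\ge1-o(1)$.

For the converse we use the Ehrenfest model. At each step one of $M\ge2$ balls,
chosen uniformly, is moved to the other of two urns. In the stationary state,
the number $n_i$ of balls in the first urn is binomial with parameters
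$M,\frac12$. Let $\xi_i=n_i-n_{i-1}$. Given the history of the urns up to time
$0$, the symbol $\xi_1$ has mean $s=1-2n_0/M$. The redundancy is thus at most
\[
\E J(s)\le\frac1{2M}+\frac3{M^2},
\]
which is at most $R$ for a suitable $M\sim1/(2R)$. On the other hand,
\[
\E x(l)^2=\E(n_l-n_0)^2=\frac M2\Big[1-\Big(1-\frac2M\Big)^l\Big]\le\frac M2 .
\]
By Eq.~(\ref{N}), $\sup_lN(l)\le(1+o(1))/(4R)$.
\end{proof}

The corresponding trade-off for the variance of a bounded running sum belongs to
the theory of dc-free codes \cite{justesen,hoholdt}. Theorem~\ref{th:plateau}
needs no bound on that variance, and uses the entropy only along a subsequence
of windows. Comparison with Eq.~(\ref{large}) shows that, for small $R$, the
deepest single regression lies $\frac12\ln(\pi^2/8)$ below the lowest recurrent
level.

\section{Non-Stationary Sequences}

In practice one has a single string $\omega$ of $n$ symbols, possibly produced
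by rules that change with time. Let $\hat S(l)$ be the entropy of the histogram
of its $n-l+1$ window sums. Let $I_{AIC}(\omega)$ be its Algorithmic Information
Content, namely the length in bits of its shortest program on a fixed universal
machine.

\begin{corollary}\label{co:string}
Let $n\ge2l$ and $\Delta=(l/n)\ln(en)$. If $\hat S(l)<S_-(R,l)-\Delta$, or
$\hat S(l)>S_+(R,l)+\Delta$, then
\[
I_{AIC}(\omega)\le n\Big(1-\frac R{\ln2}\Big)+O(l\ln n),
\]
where the implied constant depends only on the machine.
\end{corollary}

\begin{proof}
Let $\mathcal T$ be the set of strings of length $n$ with the same histogram as
$\omega$. Concatenate independent uniform elements of $\mathcal T$, with a
random origin. This stationary sequence has KS entropy
$n^{-1}\ln|\mathcal T|$.

A window crosses a junction with probability less than $l/n$. Given that it does
not, the law of its sum is the histogram of $\omega$. So the law of $x(l)$ is
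within $p=l/n\le1/2$ of the histogram in total variation. Both live on $l+1$
points, and coupling together with Fano's inequality gives
\[
|S(l)-\hat S(l)|\le p\ln l-p\ln p-(1-p)\ln(1-p)\le\Delta .
\]
Hence $S(l)$ lies outside $[S_-(R,l),S_+(R,l)]$, and the redundancy exceeds $R$.
This means $|\mathcal T|<2^ne^{-nR}$. We describe $\omega$ by giving $n$, $l$
and the histogram, which takes $O(l\ln n)$ bits, and then its rank in
$\mathcal T$.
\end{proof}

The code in this proof is computable, although we make no claim about its speed.
There is no converse. The first $n$ binary digits of Champernowne's number have
$I_{AIC}=O(\ln n)$. Yet this number is normal, so for each $l$ its histogram
converges to that of a fair coin.

\section{Concluding remarks}

The connection between scaling and information content, observed on examples in
Ref.~\cite{allegrini}, has a sharp form that holds for every stationary binary
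sequence. A redundancy $R$ confines the DE between two explicit curves, and both
are attained. The curves stay together up to windows of order $1/R$, so no
anomaly can appear earlier. Beyond that size the lower one saturates and the
upper one becomes ballistic. The suggestion of Ref.~\cite{stromatolites}, that
more compressible data deviate more from ordinary diffusion, is thus true of the
largest possible deviation. For an individual string the implication runs only
from anomalous diffusion to compressibility.

Our results are exact for real-valued series. For binary sequences they are
asymptotically exact when $R$ is small and $l$ is large. For a redundancy of
order one, as in the intermittent and periodic models of Ref.~\cite{allegrini},
Theorem~\ref{th:main} locates the extreme values of the DE only up to an
additive constant. Their exact values in that range remain open.

\end{document}
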